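\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Isoperimetric cylinders]
{Isoperimetric cylinders\\ for the mixed Euclidean--Gaussian measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study the isoperimetric problem in $\R^h\times\R^k$, $k\ge2$, for the product of the Gauss measure and the Lebesgue measure. Fusco, Maggi and Pratelli conjectured that large cylinders $\R^h\times B_R$ solve it. We prove this conjecture: the cylinder is isoperimetric if and only if $R\ge R_k$, where $k-1\le R_k^2<k+1$. We then show that $R_k$ equals the stability threshold $\sqrt{k-1}$ precisely when $k\ge8$. As applications we treat other Gauss--like factors and obtain a sharp Sobolev-type inequality in Gauss space.
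\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the isoperimetric problem for a density which is Gaussian in some variables and constant in the others. Let $h\ge1$ and $k\ge2$, let $\gamma_h$ be the standard Gauss measure on $\R^h$, and put
\begin{equation}\label{mu}
d\mu(x,y):=d\gamma_h(x)\,dy,\qquad (x,y)\in\R^h\times\R^k .
\end{equation}
The $\mu$--perimeter of a set $E$ of locally finite perimeter is
$$
P_\mu(E):=(2\pi)^{-h/2}\int_{\partial^*E}e^{-|x|^2/2}\,d\mathcal H^{h+k-1},
$$
and it is $+\infty$ for all other measurable sets. We call $E$ {\sl isoperimetric} if $0<\mu(E)<\infty$ and no set of the same measure has smaller $\mu$--perimeter. Sets which differ by a null set are identified.

The solutions in the two factors are classical: half-spaces in the first (see \cite{ST}, \cite{Bo}) and balls in the second. The product was investigated by Fusco, Maggi and Pratelli in \cite{FMP}. They established existence, symmetry and regularity of isoperimetric sets, and described all of them when $k=1$. For $k\ge2$ they conjectured that, for large volumes, the problem is solved by the cylinders
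$$
C_R:=\R^h\times B_R,\qquad \mu(C_R)=\omega_kR^k,\qquad P_\mu(C_R)=k\omega_kR^{k-1}.
$$
Here $B_R\subset\R^k$ is the ball of radius $R$ about the origin and $\omega_k=|B_1|$. As far as we know, the conjecture has remained open. The analogous statement with a compact manifold in place of the Gauss space is proved in \cite{Go} and \cite{RV}, without an explicit threshold. For products with a circle or an interval see \cite{PR} and \cite{Mi}.

We answer two questions. The first is the conjecture itself. The second is whether $C_R$ is isoperimetric as soon as it is stable, which means $R^2\ge k-1$. Stability does imply minimality for centered balls with a radial log-convex density \cite{Ch} or with two power weights \cite{FLZ}. In our problem the answer depends on the dimension.

\begin{theorem}\label{main}
For each $k\ge2$ there is a number $R_k$, independent of $h$, with the following properties.

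\noindent (i) The cylinder $C_R$ is isoperimetric if and only if $R\ge R_k$, and
\begin{equation}\label{bounds}
k-1\le R_k^2<k+1 .
\end{equation}
If $R>R_k$, the translates of $C_R$ are the only isoperimetric sets of measure $\omega_kR^k$.

\noindent (ii) We have $R_k^2=k-1$ if and only if $k\ge8$. In that case the uniqueness statement holds for $R=R_k$ as well.
\end{theorem}

For $2\le k\le7$ we do not compute $R_k$. The theorem places it strictly between $\sqrt{k-1}$ and $\sqrt{k+1}$.

The proof of (i) rests on the idea used by Brock, Chiacchio and Mercaldo in \cite{BCM}. If one-dimensional monotone maps with derivative at least $1$ carry the factors of a product measure to the Gauss measure, then their product does not increase the perimeter, and the Gaussian isoperimetric inequality can be pulled back. Our second factor has infinite mass, so no such map exists on all of it. We apply the idea to the radial variable on a bounded interval $(0,\rho)$, and choose $\rho$ so that the minimum of the derivative is exactly $1$. The point where this minimum is attained is the radius of an isoperimetric cylinder. The use of a point of contact with the Gaussian profile in product spaces goes back to Barthe and Maurey \cite{BM}.

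Part (ii) requires a finer argument. We derive from the Euler equation an inequality between two moments of the profile of a non-cylindrical minimizer. A comparison with the exponential function then bounds its volume.

Necessary conditions are collected in Section 2, and Section 3 contains the one-dimensional estimates. Theorem \ref{main} is proved in Section 4. Finally, in Section 5 we extend it to Gauss--like factors and state it as a functional inequality.

\section{Necessary conditions}

From now on $m:=k-1$. We write $\gamma=\gamma_1$, $\phi$ for its density, $\Phi$ for its distribution function, and $\|\cdot\|_j$ for the norm of $L^j(\gamma)$. In Sections 2--4 the letter $x$ denotes a real variable. Let $\cA$ be the class of continuous functions $f:\R\to[0,\infty)$ which are $C^1$ on $\{f>0\}$ and satisfy $0<\|f\|_k<\infty$. For $f\in\cA$ the set $E_f:=\{|y|<f(x_1)\}\subset\R^h\times\R^k$ has
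$$
\mu(E_f)=\omega_k\|f\|_k^k,\qquad P_\mu(E_f)=k\omega_k\cP(f),
$$
where
$$
\cP(f):=\int_{\{f>0\}}f^m\sqrt{1+f'^2}\,d\gamma .
$$
We begin with a condition on the radius.

\begin{theorem}\label{nec}
If $C_R$ is isoperimetric, then $R^2\ge k-1$. If in addition $k\le7$, then $R^2>k-1$.
\end{theorem}

{\sl Proof:} Let $u(x):=\varepsilon x-\frac32\varepsilon^2x^2$, $t:=e^u/\|e^u\|_k$ and $f:=Rt$, so that $\|f\|_k=R$. For $j>0$,
$$
\int e^{ju}d\gamma=(1+3j\varepsilon^2)^{-1/2}\exp\frac{j^2\varepsilon^2}{2(1+3j\varepsilon^2)},
$$
whence
$$
\log\|e^u\|_j=\frac{j-3}2\,\varepsilon^2+\Big(\frac{9j}4-\frac{3j^2}2\Big)\varepsilon^4+O(\varepsilon^6).
$$
Under the probability measure proportional to $e^{ju}d\gamma$, the function $u'$ is Gaussian with mean $\varepsilon/(1+3j\varepsilon^2)$ and variance $9\varepsilon^4/(1+3j\varepsilon^2)$. Therefore, up to errors $O(\varepsilon^6)$,
\begin{align*}
\int t^m d\gamma&=1-\frac m2\varepsilon^2+m\Big(\frac{25m}8-\frac34\Big)\varepsilon^4,
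&\int t^{m+4}u'^4d\gamma&=\varepsilon^4,\\
\int t^{m+2}u'^2d\gamma&=\varepsilon^2-\Big(\frac{11m}2+2\Big)\varepsilon^4,
&\int t^{m+6}u'^6d\gamma&=0 .
\end{align*}
We apply $\sqrt{1+s}\le1+\frac s2-\frac{s^2}8+\frac{s^3}{16}$ with $s=f'^2=R^2t^2u'^2$. This gives
$$
R^{-m}\cP(f)\le1+\frac{R^2-m}2\,\varepsilon^2+O(\varepsilon^4),
$$
and, in the case $R^2=m$,
$$
R^{-m}\cP(f)\le1+\frac{m(m-7)}4\,\varepsilon^4+O(\varepsilon^6).
$$
If $C_R$ is isoperimetric then $\cP(f)\ge R^m$, and both assertions follow by letting $\varepsilon\to0$. $\hfill\Box$

\medskip
Next we turn to conditions on an arbitrary minimizer. The following is taken from \cite{FMP}.

\begin{proposition}\label{fmp}
Isoperimetric sets of every finite positive measure exist. After a rotation of $\R^h$ and a translation of $\R^k$, each of them has the form $E=\{|y|<f(x_1)\}$ with $f:\R\to[0,\infty)$ nondecreasing, and $\partial E\setminus\{y=0\}$ is a smooth hypersurface.
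\end{proposition}

We call $f$ the {\sl profile} of $E$. Wherever $f$ is differentiable we set
$$
z:=\frac{f'}{\sqrt{1+f'^2}},\qquad c:=\frac1{\sqrt{1+f'^2}} .
$$

\begin{lemma}\label{euler}
Let $f$ be the profile of an isoperimetric set of measure $\omega_kR^k$ which is not a cylinder. Then $f\in\cA$, and $\{f>0\}=(x_0,\infty)$ with $x_0\ge-\infty$. On this interval $f$ is smooth, $f'>0$, and
\begin{equation}\label{EL}
-z'+\frac{mc}f+xz=H
\end{equation}
for some constant $H\le k/R$.
\end{lemma}

{\sl Proof:} The boundary is generated by a smooth connected curve in the half-plane $\{(x,r):r>0\}$, and it has constant weighted mean curvature $H$. In terms of arc length,
$$
\dot x=\cos\theta,\qquad \dot r=\sin\theta,\qquad \dot\theta=\frac{m\cos\theta}r+x\sin\theta-H,
$$
where $0\le\theta\le\pi/2$ because $f$ is nondecreasing. At a point with $\theta\in\{0,\pi/2\}$ we would have $\dot\theta=0$. By uniqueness for this system the curve would be straight, and the set would be a cylinder or a half-space. The latter has infinite measure. Hence $0<\theta<\pi/2$, which proves everything except the bound on $H$.

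By \eqref{EL},
$$
(\phi f^kz)'=\phi\Big[\frac{mc^2+kz^2}c\,f^m-Hf^k\Big].
$$
The function $\phi f^kz$ tends to $0$ at $x_0$. Being integrable, it also tends to $0$ along a sequence going to $+\infty$. Integration yields $HR^k\le k\cP(f)$, and $\cP(f)\le R^m$ by comparison with $C_R$. $\hfill\Box$

\begin{remark}\label{red}\rm
By Proposition \ref{fmp} and Lemma \ref{euler}, $C_R$ is isoperimetric if and only if $\cP(f)\ge R^m$ for all $f\in\cA$ with $\|f\|_k=R$. This condition does not involve $h$.
\end{remark}

\section{Some one-dimensional auxiliary results}

For $\rho>0$ consider the increasing map
\begin{equation}\label{defA}
A(r):=\Phi^{-1}\big((r/\rho)^k\big),\qquad 0<r<\rho .
\end{equation}
It transports the probability measure $k\rho^{-k}r^m\,dr$ on $(0,\rho)$ to $\gamma$, that is,
\begin{equation}\label{MA}
\phi(A(r))\,A'(r)=k\rho^{-k}r^m .
\end{equation}

\begin{lemma}\label{contr}
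There are $0<R_*<\rho$ such that $A'\ge1$ on $(0,\rho)$, $A'(R_*)=1$ and $R_*^2<k+1$.
\end{lemma}

{\sl Proof:} By \eqref{MA} we have $A'=k\,q(A)/\rho$, where $q:=\Phi^{m/k}/\phi$. Since $m/k<1$, the function $q$ tends to $+\infty$ at both ends of $\R$. Let $-t$ be a minimum point, and set
$$
\rho:=k\,q(-t),\qquad R_*:=\rho\,\Phi(-t)^{1/k}.
$$
Then $A'\ge1=A'(R_*)$, and $R_*=k/\lambda$ with $\lambda:=\phi(t)/\Phi(-t)$. The equation $q'(-t)=0$ reads $t=m\lambda/k$. Sampford's inequality \cite{Sa} states that $(\lambda-t)(2\lambda-t)>1$ for every real $t$. Here it becomes $(k+1)\lambda^2>k^2$, that is, $R_*^2<k+1$. $\hfill\Box$

\medskip
In the rest of this section $k\ge8$, so that $m\ge7$, and $f$ is a profile as in Lemma \ref{euler}. On $(x_0,\infty)$ we put
\begin{gather*}
\kappa_1:=-z',\qquad \kappa_2:=\frac cf,\qquad a:=\frac{f'}f,\qquad p:=-\frac{z'}z,\\
b:=\frac pa,\qquad \xi:=x-ma .
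\end{gather*}
Thus $\kappa_1$ and $\kappa_2$ are the principal curvatures. Differentiating \eqref{EL} we find
\begin{equation}\label{flux}
(\phi f^mz')'=\phi f^mz\Big(1-\frac m{f^2}\Big),
\end{equation}
or equivalently
\begin{equation}\label{ric}
p'=p(\xi+p)+\frac m{f^2}-1 .
\end{equation}
From \eqref{EL} and $a=z/(cf)$ we also get
\begin{equation}\label{aux}
\xi+p=\frac1z\Big(H-\frac m{cf}\Big),\qquad -a'=a\Big(a+\frac p{c^2}\Big).
\end{equation}

\begin{lemma}\label{geom}
We have $x_0>-\infty$, the function $f$ is concave on $(x_0,\infty)$, and
\begin{equation}\label{curv}
p>0,\qquad p\,ff'=b\,f'^2\le1 .
\end{equation}
As $x\to x_0$, $f'\to\infty$, $p=O(1)$ and $a,p'=O(f^{-2})$. As $x\to\infty$, $f=O(x)$ and $a,p,p'=O(1)$.
\end{lemma}

{\sl Proof:} Let $Y:=\phi f^mz'$. By \eqref{EL}, $|z'|\le|x|+m/f+|H|$, so $Y\to0$ as $x\to x_0$, whether $x_0$ is finite or not. Since $f(x)^k(1-\Phi(x))\le R^k$, we have $\phi f^k=O(x)$ at $+\infty$. Hence $\phi f^m$ decays faster than any power, and $Y\to0$ at $+\infty$ too. The factor $1-m/f^2$ in \eqref{flux} is strictly increasing, so $Y$ first decreases and then increases. Thus $Y<0$, that is, $\kappa_1,p>0$ and $f$ is concave. A positive concave function with $f'>0$ cannot exist on a left half-line, so $x_0$ is finite. Concavity also gives $f=O(x)$ and $a=O(1)$ at $+\infty$. By \eqref{EL} the positive functions $\kappa_1,\kappa_2$ are bounded near $x_0$. Therefore $c=\kappa_2f\to0$ and $p=O(1)$ there.

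Now let $\delta:=\kappa_2-\kappa_1$ and $w:=z-x\kappa_2$. A computation gives $\kappa_2'=-a\delta$, and then, by \eqref{EL},
$$
(\phi f^k\delta)'=\phi f^kw,\qquad w'=-\kappa_1-\kappa_2+xa\delta .
$$
The function $\phi f^k\delta$ tends to $0$ at $x_0$ and at $+\infty$. It is positive for $x_0<x\le0$, because $w>0$ there. Suppose that $\delta<0$ on a maximal interval. This interval lies in $(0,\infty)$, so $w$ decreases on it. Hence $(\phi f^k\delta)'$ can only change sign from plus to minus. Since $\phi f^k\delta$ vanishes at both ends of the interval, it cannot be negative inside. This contradiction shows that $\kappa_1\le\kappa_2$, which is the second part of \eqref{curv}.

It follows that $\kappa_2$ is nonincreasing. So $a=z/(\kappa_2f^2)=O(f^{-2})$ near $x_0$, and $p'=O(f^{-2})$ by \eqref{ric}. Finally, $(\log\phi f^m)'=-\xi$, where $\xi$ increases to $+\infty$, and $z$ is decreasing. Integrating \eqref{flux} over $(x,\infty)$ we obtain, for large $x$,
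$$
p(x)\le\int_x^\infty e^{-\xi(x)(t-x)}\,dt=\frac1{\xi(x)} .
$$
Thus $p$ and $\xi p$ are bounded at $+\infty$, and so is $p'$. $\hfill\Box$

\medskip
The next two lemmas use the function
$$
Q:=p'+2ap=f^{-2}(pf^2)' .
$$
Differentiating \eqref{ric}, and using \eqref{ric} once more to eliminate $m/f^2$, we obtain
\begin{equation}\label{Qeq}
Q'=(\xi+2p)Q+S,\qquad S:=p-2a-(m-2)a'p-2ap^2 .
\end{equation}
Since $-a'\ge a^2+ap$ by \eqref{aux},
\begin{equation}\label{Sbd}
S\ge p-2a+pa^2\big(m-2+(m-4)b\big).
\end{equation}

\begin{lemma}\label{point}
Assume that $H\le k/\sqrt m$. Then $p<1$ at every point where $b\ge m$.
\end{lemma}

{\sl Proof:} We first claim that
\begin{equation}\label{Qneg}
Q<0\quad\mbox{wherever }b\ge2 .
\end{equation}
By \eqref{Qeq} and \eqref{aux},
$$
(\phi f^mz^2Q)'=\phi f^mz^2S,\qquad \frac{b'}b=\frac Qp-a+\frac p{c^2}.
$$
Both expressions are positive at points where $b\ge2$ and $Q\ge0$. So if these two conditions hold at some point, they persist to the right of it, and $\phi f^mz^2Q$ is positive and increasing there. But this function tends to $0$ by Lemma \ref{geom}. Hence \eqref{Qneg} holds.

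By \eqref{curv}, $b\to0$ as $x\to x_0$. Thus each component of $\{b>2\}$ has a left end point in $(x_0,\infty)$. At that point $b=2$, so that $p^2f^2=2pff'\le2$. On the component $pf^2$ decreases by \eqref{Qneg}, and hence so does $pf$. Therefore
\begin{equation}\label{pf}
pf\le\sqrt2\quad\mbox{wherever }b>2 .
\end{equation}

If $b<m$ everywhere there is nothing to prove. Otherwise let $x_1$ be the first point where $b=m$. We have $ab'=p'-ba'$. Using \eqref{ric}, \eqref{aux} and \eqref{curv} at $x_1$, we get
$$
0\le c^2f^2ab'=m(Hcf-m)+m-c^2f^2+m^2f'^2\le m(Hcf-m+2).
$$
Consequently
$$
f(x_1)\ge\frac{(m-2)\sqrt m}{m+1}\ge\frac{5\sqrt7}8>\sqrt2 .
$$
As $f$ is increasing, $f>\sqrt2$ wherever $b\ge m$, and \eqref{pf} gives $p<1$ there. $\hfill\Box$

\begin{lemma}\label{key}
Assume that $H\le k/\sqrt m$. Then
\begin{equation}\label{mom}
\int f^{m-2}\,d\gamma<m\int f^{m-4}\,d\gamma .
\end{equation}
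\end{lemma}

{\sl Proof:} Let $\sigma:=\phi f^{m-2}$, so that $\sigma'=-(\xi+2a)\sigma$. By \eqref{ric},
$$
(\sigma p)'=\sigma\Big[p(p-2a)+\frac m{f^2}-1\Big].
$$
By Lemma \ref{geom} all terms are integrable, and $\sigma p$ vanishes at both ends of $(x_0,\infty)$. Hence \eqref{mom} is equivalent to
\begin{equation}\label{goal}
\int_{x_0}^\infty\sigma\,p(p-2a)\,dx<0 .
\end{equation}
We use the locally Lipschitz multiplier $G:=p\,(1+\min\{p^2,1\})$. Almost everywhere we have $G'=\ell Gp'/p$, where
$$
\ell:=\frac{1+3p^2}{1+p^2}\ \ \mbox{ if }p\le1,\qquad \ell:=1\ \ \mbox{ if }p>1 .
$$
From \eqref{Qeq} and $p'=Q-2ap$ we obtain
\begin{align*}
\frac{(\sigma GQ)'}\sigma&=\frac Gp\Big[\ell Q^2+2pa(b-1-\ell)Q\Big]+GS\\
&\ge-Gpa^2\,\frac{(b-1-\ell)^2}\ell+GS .
\end{align*}
Inserting \eqref{Sbd} and writing $G(p-2a)=p(p-2a)+(G-p)(p-2a)$, we arrive at
\begin{equation}\label{final}
\frac{(\sigma GQ)'}\sigma\ge p(p-2a)+Gpa^2\,\mathcal B,
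\end{equation}
where
$$
\mathcal B:=\frac{G-p}{Gp^2}\,b(b-2)+m-4-\ell+(m-2)b-\frac{(b-1)^2}\ell .
$$
We check that $\mathcal B>0$. If $p\le1$, then
$$
\frac{G-p}{Gp^2}=\frac1{1+p^2}\ge\frac1\ell .
$$
Since $b(b-2)=(b-1)^2-1$, it follows that
$$
\mathcal B\ge m-4-\ell-\frac1{1+p^2}=m-4-\frac{2+3p^2}{1+p^2}>m-7\ge0 .
$$
If $p>1$, then $b<m$ by Lemma \ref{point}, and
$$
\mathcal B=\frac{b(b-2)}{2p^2}+m-6+b(m-b)\ge m-\frac{13}2>0 .
$$
By Lemma \ref{geom}, $\sigma GQ=O(f^{m-4})$ near $x_0$, and $\sigma GQ\to0$ at $+\infty$. Multiplying \eqref{final} by $\sigma$ and integrating, we obtain \eqref{goal}. $\hfill\Box$

\medskip
It remains to pass from \eqref{mom} to the moment of order $k$. We do this by a classical sign-change argument. The comparison with an exponential which appears in it is closely related to the convexity theorem of W.-K. Chen \cite{Chen}.

\begin{lemma}\label{extra}
If \eqref{mom} holds, then $\|f\|_k<\sqrt m$.
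\end{lemma}

{\sl Proof:} For $g(x):=e^{\alpha+\beta x}$ we have $\log\|g\|_j=\alpha+j\beta^2/2$. Since $\|f\|_{m-4}<\|f\|_{m-2}$, we can choose $\alpha\in\R$ and $\beta>0$ so that
\begin{equation}\label{match}
\|g\|_{m-4}=\|f\|_{m-4},\qquad \|g\|_{m-2}=\|f\|_{m-2}.
\end{equation}
The function $\log f-\log g$ is concave on $(x_0,\infty)$ and tends to $-\infty$ at both ends. By \eqref{match} it is positive somewhere. Hence $\{f>g\}$ is a bounded interval $(x_1,x_2)$, and $t_i:=f(x_i)=g(x_i)$ for $i=1,2$. Let
$$
\Psi(t):=t^k-B_1t^{m-2}-B_2t^{m-4},
$$
with $B_1,B_2$ determined by $\Psi'(t_1)=\Psi'(t_2)=0$. Since $t^{5-m}\Psi'(t)$ is a strictly convex function of $t^2$, $\Psi$ decreases on $[t_1,t_2]$ and increases on $[0,t_1]$ and on $[t_2,\infty)$. Moreover,
\begin{gather*}
f\le g\le t_1\ \mbox{ on }(-\infty,x_1],\qquad t_1\le g\le f\le t_2\ \mbox{ on }[x_1,x_2],\\
t_2\le f\le g\ \mbox{ on }[x_2,\infty).
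\end{gather*}
Thus $\Psi(f)\le\Psi(g)$ everywhere. Integrating and using \eqref{match}, we get $\|f\|_k\le\|g\|_k$.

By \eqref{match}, inequality \eqref{mom} holds for $g$, and this means that
$$
\alpha+(m-3)\beta^2<\log\sqrt m .
$$
Since $m\ge7$ we have $k/2\le m-3$. Hence $\log\|g\|_k=\alpha+k\beta^2/2<\log\sqrt m$. $\hfill\Box$

\section{The isoperimetric inequality}

Let $I:=\phi\circ\Phi^{-1}$, with $I(0)=I(1)=0$. The Gaussian isoperimetric inequality \cite{ST}, \cite{Bo} says that a set $M\subset\R^2$ has Gaussian perimeter at least $I(\gamma_2(M))$. The function $I$ is concave, so that
\begin{equation}\label{conc}
I(s)\ge\frac sv\,I(v)\qquad\mbox{for }0\le s\le v\le1,\ v>0.
\end{equation}

\medskip
\noindent{\sl Proof of Theorem \ref{main}:} We first show that $C_{R_*}$ is isoperimetric, where $R_*$, $\rho$ and $A$ are as in Lemma \ref{contr}. Let $f$ be the profile of an isoperimetric set with $\|f\|_k=R_*$. It suffices to prove that $\cP(f)\ge R_*^m$, and we may assume that $f$ is as in Lemma \ref{euler}. Put
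$$
v:=(R_*/\rho)^k,\qquad v_1:=\int\min\{f/\rho,1\}^k\,d\gamma,\qquad J:=\{0<f<\rho\}.
$$
The map $(x,r)\mapsto(x,A(r))$ sends the part of the subgraph of $f$ in $\{0<r<\rho\}$ onto
$$
M:=\{(x,\tau)\in\R^2:\ \Phi(\tau)<(f(x)/\rho)^k\}.
$$
We have $\gamma_2(M)=v_1$, and $\partial M$ is the graph of $A\circ f$ over $J$. From the Gaussian isoperimetric inequality, $A'\ge1$ and \eqref{MA}, we get
\begin{equation}\label{lower}
\begin{split}
\frac{v_1}v\,I(v)\le I(v_1)&\le\int_J\phi(A(f))\sqrt{1+A'(f)^2f'^2}\,d\gamma\\
&\le\frac k{\rho^k}\int_Jf^m\sqrt{1+f'^2}\,d\gamma .
\end{split}
\end{equation}
For $r>\rho$, Chebyshev's inequality gives $\gamma(\{f>r\})\le v$. Hence the change of variable $r=f(x)$ and \eqref{conc} yield
\begin{equation}\label{upper}
\begin{split}
\frac k{\rho^k}\int_{\{f>\rho\}}f^mf'\,d\gamma&=\frac k{\rho^k}\int_\rho^\infty r^mI\big(\gamma(\{f>r\})\big)\,dr\\
&\ge\frac{I(v)}v\,\frac k{\rho^k}\int_\rho^\infty r^m\gamma(\{f>r\})\,dr=\frac{v-v_1}v\,I(v).
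\end{split}
\end{equation}
We add \eqref{lower} and \eqref{upper}, and use \eqref{MA} together with $A'(R_*)=1$:
$$
\frac k{\rho^k}\,\cP(f)\ge I(v)=\phi(A(R_*))=\frac k{\rho^k}\,R_*^m .
$$
So $C_{R_*}$ is isoperimetric.

Next suppose that $C_R$ is isoperimetric and that $R'>R$. Let $f\in\cA$ satisfy $\|f\|_k=R'$ and $\cP(f)<\infty$, and put $\lambda:=R/R'<1$. By Remark \ref{red},
$$
R^m\le\cP(\lambda f)\le\lambda^m\cP(f),
$$
and the second inequality is strict unless $f$ is constant. Thus the translates of $C_{R'}$ are the only isoperimetric sets of their measure.

Let $R_k$ be the infimum of the radii of isoperimetric cylinders. Then $\sqrt m\le R_k\le R_*$ by Theorem \ref{nec}, which gives \eqref{bounds}. If $f\in\cA$, $\|f\|_k=R_k$ and $\lambda>1$, then
$$
\lambda^mR_k^m\le\cP(\lambda f)\le\lambda^{m+1}\cP(f).
$$
Letting $\lambda\to1$ we see that $C_{R_k}$ is isoperimetric. By Remark \ref{red}, $R_k$ does not depend on $h$. This proves (i).

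If $k\le7$, then $R_k^2>k-1$ by Theorem \ref{nec}. Finally let $k\ge8$ and $R\ge\sqrt m$, and suppose that some isoperimetric set of measure $\omega_kR^k$ is not a cylinder. By Lemma \ref{euler} its profile $f$ solves \eqref{EL} with $H\le k/R\le k/\sqrt m$. Lemmas \ref{key} and \ref{extra} then give $R=\|f\|_k<\sqrt m$, a contradiction. Since isoperimetric sets exist, they are the translates of $C_R$, and (ii) follows. $\hfill\Box$

\section{Applications}

A second use of a transport map allows us to replace the Gaussian factor by other measures. Let $\Omega\subset\R^h$ be open, and let $d\nu=\psi\,dx$ be a probability measure on $\Omega$ with $\psi$ positive and continuous. We write $\tilde\mu$ for the product of $\nu$ and the Lebesgue measure on $\R^k$, and $P_{\tilde\mu}$ for the corresponding perimeter relative to $\Omega\times\R^k$.

\begin{corollary}\label{like}
Assume that a $C^1$ diffeomorphism $T:\Omega\to\R^h$ pushes $\nu$ forward to $\gamma_h$, and that $|DT(x)\zeta|\ge L|\zeta|$ for some $L>0$ and all $x\in\Omega$, $\zeta\in\R^h$. Let $R\ge R_k/L$. Then
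$$
P_{\tilde\mu}(E)\ge P_{\tilde\mu}(\Omega\times B_R)\qquad\mbox{whenever }\tilde\mu(E)=\omega_kR^k .
$$
If $R>R_k/L$ or $k\ge8$, equality holds only when $E$ is the product of $\Omega$ and a ball.
\end{corollary}

{\sl Proof:} We may assume that $P_{\tilde\mu}(E)<\infty$. Let $\widetilde T(x,y):=(T(x),Ly)$. Then $\mu(\widetilde T(E))=\omega_k(LR)^k$, and the inverse of $D\widetilde T$ has norm at most $1/L$. If $n$ denotes the unit normal to $\partial^*E$, the area formula gives
$$
P_\mu(\widetilde T(E))=L^k\int_{\partial^*E}\psi\,\big|(D\widetilde T)^{-\top}n\big|\,d\mathcal H^{h+k-1}\le L^{k-1}P_{\tilde\mu}(E).
$$
Now apply Theorem \ref{main} to $\widetilde T(E)$. $\hfill\Box$

\begin{remark}\rm
{\bf (a)} The hypothesis holds with $L=1$ for the Gauss--like product measures of \cite{BCM}, after normalization. In particular it holds for densities proportional to $e^{-|x|^2/2}\prod_ix_i^{\alpha_i}$ on $(0,\infty)^h$, with $\alpha_i\ge0$.

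\noindent{\bf (b)} For the Lebesgue measure on $(0,1)^h$ we can take $T_i(x)=\Phi^{-1}(x_i)$ and $L=\sqrt{2\pi}$. So, for every $h$, the tube $(0,1)^h\times B_R$ solves the relative isoperimetric problem in $(0,1)^h\times\R^k$ when $R^2\ge(k+1)/(2\pi)$. If $k\ge8$, then $R^2\ge(k-1)/(2\pi)$ is enough.
\end{remark}

Theorem \ref{main} also has a functional form. Below, $\|\cdot\|_k$ is the norm of $L^k(\gamma_h)$.

\begin{corollary}\label{sob}
Let $k\ge8$. Every positive $f\in C^1(\R^h)\cap L^k(\gamma_h)$ satisfies
\begin{equation}\label{sobineq}
\|f\|_k^{k-1}\le\int_{\R^h}f^{k-1}\sqrt{1+(k-1)\frac{|\nabla f|^2}{\|f\|_k^2}}\;d\gamma_h ,
\end{equation}
with equality only for constants. The factor $k-1$ under the square root cannot be decreased. For $2\le k\le7$ inequality \eqref{sobineq} is false, but it becomes true if this factor is replaced by $k+1$.
\end{corollary}

{\sl Proof:} With $R^2$ in place of the factor $k-1$, inequality \eqref{sobineq} says that the set $\{|y|<Rf(x)/\|f\|_k\}$ has $\mu$--perimeter at least $P_\mu(C_R)$. The two sets have the same measure. The positive assertions therefore follow from Theorem \ref{main}, and the negative ones from the functions used in the proof of Theorem \ref{nec}. $\hfill\Box$

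\begin{remark}\rm
Let $F\in C^1(\R^h)$ be bounded, bounded away from $0$, and have bounded gradient. Insert $f=F^{1/(k-1)}$ in \eqref{sobineq} and let $k\to\infty$. The terms of order $1/k$ give the logarithmic Sobolev inequality of Gross \cite{Gr} with its sharp constant,
$$
\int F\log\frac F{\int F\,d\gamma_h}\,d\gamma_h\le\frac12\int\frac{|\nabla F|^2}F\,d\gamma_h .
$$
\end{remark}

\end{document}
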